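# Lie nilpotent symmetric and skew elements in group algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a field and $G$ a group, and give $KG$ the involution induced by an involution of $G$, possibly twisted by a sign character. We determine when the symmetric elements of $KG$ are Lie nilpotent, and when the skew elements are. No restriction is placed on the group, its involution or the characteristic. For infinite $K$ and locally finite $G$, we also decide when the symmetric units generate a nilpotent group.

&nbsp;

Let $K$ be a field of characteristic $p\ge0$, and $G$ a group with an anti-automorphism $g\mapsto g^*$ such that $g^{**}=g$. Let $\sigma\colon G\to\{\pm1\}\subseteq K$ be a homomorphism, possibly trivial, with $\sigma(g^*)=\sigma(g)$. The rule $g^\circ=\sigma(g)g^*$ defines a $K$-linear involution of $KG$, known as an *oriented* involution. Write $KG^+$ for the set of *symmetric* elements ($x^\circ=x$) and $KG^-$ for the set of *skew* elements ($x^\circ=-x$). A subset of $KG$ is *Lie nilpotent* if, for some $n$, all left-normed Lie commutators $[x_1,\dots,x_n]$ of its elements vanish.

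The problem of deciding when $KG^+$ or $KG^-$ is Lie nilpotent goes back to Giambruno and Sehgal [11]. As far as we know, it has remained open in characteristic $2$, for nontrivial $\sigma$, and for the skew elements of a general involution. We settle all these cases.

Subgroups mapped to themselves by $*$ will be called *invariant*. When $p=0$, a $p$-group means a trivial group. Bars denote images modulo the normal subgroup called $N$.

**Theorem 1.** *The set $KG^+$ is Lie nilpotent if and only if $G$ has a finite invariant normal $p$-subgroup $N$ for which one of the following holds:*

**(i)** *$G$ is nilpotent and $\bar G$ is abelian;*

**(ii)** *$p\ne2$, $G$ is nilpotent, $\bar G'=\{1,s\}$ has order $2$, and for $g\in\bar G$ we have $g^\circ\in\{g,-gs\}$ if $g$ is central and $g^\circ\in\{-g,gs\}$ if it is not;*

**(iii)** *$G$ has a nilpotent subgroup $A$ of index $2$ containing $N$, and $\bar g^\circ=-\bar g$ for all $g$ outside $A$.*

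**Theorem 2.** *Let $p\ne2$. The set $KG^-$ is Lie nilpotent if and only if one of the following holds:*

**(i)** *$G$ is nilpotent and $G'$ is a finite $p$-group;*

**(ii)** *$\sigma$ is trivial and all the elements $g^{-1}g^*$ lie in one finite normal $p$-subgroup of $G$;*

**(iii)** *the elements of $KG^-$ commute.*

**Theorem 3.** *Let $K$ be infinite and $G$ locally finite. The symmetric units of $KG$ generate a nilpotent group if and only if one of the conditions of Theorem 1 holds, with the proviso that, in case* (iii) *with $p=2$, no element of $G$ outside $A$ is fixed by $*$.*

Condition (i) of Theorem 1 or 2 is equivalent to the Lie nilpotency of $KG$ itself, by Passi, Passman and Sehgal [19]. The groups in case (iii) of Theorem 2 are listed in [4] and [5]; we shall not need the lists.

For $p\ne2$ and trivial $\sigma$, Theorem 1 is the outcome of [11], [14], [8] and [16], and Theorem 3 is covered by [15] and [17]. For trivial $\sigma$, Theorem 2 was known when $g^*=g^{-1}$ [12], and when $G$ has no elements of order $2$ and involves no nonabelian dihedral group [9, 10]. For nontrivial $\sigma$ there are partial results with $g^*=g^{-1}$ in [7]. The related Lie metabelian condition has recently been studied by Balogh [2].

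Our starting point is the method by which Bovdi, Kovács and Sehgal [3] decided when symmetric units commute. They replace the units by a spanning set whose members have at most two terms, and then ask which group elements in a product can cancel. We apply this comparison of supports to pairs of elements, to double cosets, and to elements chosen far apart in the FC-centre. The last step extends a device used for central elements in [11].

&nbsp;

We deal first with the 'only if' parts of Theorems 1 and 2. For $\epsilon=\pm1$, the space $KG^\epsilon$ is spanned by
$$\{\,g\mid g^\circ=\epsilon g\,\}\ \cup\ \{\,g+\epsilon g^\circ\mid g^*\ne g\,\}.$$
Its Lie nilpotency is therefore unaffected by field extension, and *we take $K$ algebraically closed while proving these parts*. We write $g^h=h^{-1}gh$ and $(g,h)=g^{-1}g^h$.

Call $x+x^\circ$ the *trace* and $xx^\circ$ the *norm* of $x$, and let $M(G)$ be the span of the traces and norms of the elements of $G$. This space contains the traces and norms of all elements of $KG$, and it contains $xyx^\circ$ whenever it contains $y$. Hence it contains every polynomial in any one of its elements. If $p\ne2$, then $M(G)=KG^+$. If $p=2$ it may be smaller, but it has the advantage of mapping onto the corresponding space of a factor group. Call $g\in G$ *missing* if it occurs in no symmetric element, that is, if $p\ne2$ and $g^\circ=-g$.

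Two elementary facts will be used repeatedly. If $N$ is a finite normal $p$-subgroup and $G/N$ is nilpotent, then $G$ is nilpotent exactly when it *acts on $N$ as a $p$-group*, meaning that $G/C_G(N)$ is a $p$-group. Secondly, suppose that $A$ has index $2$ and that the elements of $G$ outside $A$ are all symmetric or all skew. Applying $\circ$ to $ab$ gives
$$a^\circ=a^b\qquad(a\in A,\ b\notin A).\tag{1}$$
Thus $*$ is also an automorphism of $A$, and so *$A$ is abelian*.

Suppose now that $G$ is nonabelian and all traces are central in $KG$. The support of a trace is then a union of conjugacy classes. So a noncentral element $g$ is of one of two kinds: either $g^\circ=-g$, or $g$ has exactly one other conjugate, namely $g^\circ$. If $gh\ne hg$, then $*$ cannot fix all of $g$, $h$, $gh$, so there is an element $a$ of the second kind. Its centralizer $C(a)$ has index $2$.

Assume that some $b$ outside $C(a)$ is also of the second kind. Then $s=(a,b)$ lies in the centres of both $C(a)$ and $C(b)$, so it is central, and $s^2=(a,b^2)=1$. It follows that $g^\circ=gs$ for $g=a,b,ab$. These three elements represent the nontrivial cosets of $Z=C(a)\cap C(b)$. If $c\in Z$, then $ac$ is conjugate to $acs$, so $(ac)^\circ$ is $acs$ or $-ac$. Hence $c^\circ\in\{c,-cs\}$. In particular $*$ is trivial on $Z/\langle s\rangle$, so this group is abelian and $G'=\langle s\rangle$. Moreover $c^\circ(1-s)=c(1-s)$, whence $cd(1-s)=dc(1-s)$ for all $c,d\in Z$. When $p\ne2$, this makes $Z$ abelian, and so equal to the centre of $G$. We have obtained the following lemma, which for $p\neq2$ is essentially in [13] and [6].

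**Lemma 1.** *Let $G$ be nonabelian with all traces central. Then either $g^\circ=-g$ for all $g$ outside some subgroup of index $2$, or $|G'|=2$ and, if $p\ne2$, the involution has the form given in Theorem 1*(ii). ∎

The next two lemmas concern finite groups. Recall that $O_p(G)$ is the common kernel of the simple $KG$-modules $W$. The involution permutes the factors $\operatorname{End}W$ of $KG/J(KG)$. On a factor which it preserves, it is the adjoint map of a nondegenerate symmetric or alternating form on $W$.

**Lemma 2.** *Let $G$ be finite, let $M(G)$ be Lie nilpotent, and put $N=O_p(G)$. Then all traces in $K\bar G$ are central, and the elements of $G$ whose images are not missing generate a subgroup which acts on $N$ as a $p$-group.*

*Proof.* We begin with a standard argument. If $e\in M(G)$ is idempotent and $y\in eKG(1-e)$, then $[y+y^\circ,e,e]=y+y^\circ$. So $y+y^\circ=0$, and left multiplication by $e$ gives $y=0$. Applying $\circ$, we see that $e$ is central. The spectral idempotents of an element are polynomials in it, so *the semisimple part of each element of $M(G)$ is central*. In particular, such an element has only one eigenvalue on a simple module $W$.

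If $\operatorname{End}W$ is not preserved by $\circ$, some trace acts on $W$ as an idempotent of rank $1$. If it is preserved and the form has a nonisotropic vector, the orthogonal projection onto the line of that vector is induced by a norm. If the form is alternating, the orthogonal projection onto a hyperbolic plane is induced by a trace. Therefore either $\dim W=1$, or $\dim W=2$ and the form is alternating. In the second case $xx^\circ$ acts as the determinant of $x$. So $gg^*$ always acts as a scalar, and its image in $\bar G$ is central.

Let $g$ be a $p'$-element of $\bar G$. It commutes with $g^*$, so $g+g^\circ$ is semisimple. Being the image of an element of $M(G)$, *the trace of $g$ is central in $K\bar G$*.

Suppose $p\ne2$, and let $R$ be generated by the $p$-elements of $\bar G$. As $\sigma$ is trivial on $R$, a $p'$-element of $R$ has nonzero trace. It therefore has at most two conjugates, and commutes with every $p$-element. Thus $R/Z(R)$ is a $p$-group and $R$ is nilpotent. So $R$ is a normal $p$-subgroup of $\bar G$, that is, $R=1$. Hence $\bar G$ is a $p'$-group and all its traces are central.

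Suppose $p=2$, and let $a\in\bar G$ have odd order. All conjugates of $a$ lie in $\{a,a^*\}$: use the centrality of $a+a^*$ if $a\ne a^*$, and that of $aa^*$ otherwise. So the elements of odd order commute, and form an abelian normal subgroup $A$. For $b\in\bar G$, the group $A$ is the union of the subgroups defined by $a^b=a$ and by $a^b=a^*$, and so equals one of them. The centralizer of $A$ is the direct product of $A$ and a normal $2$-subgroup of $\bar G$, so it is $A$. Hence $|\bar G:A|\le2$. If $b\notin A$ and $b^*=bc$, then $c\in A$ and $b=c^*bc=bc^2$, so $c=1$. Thus $b$ has trace $0$, and again all traces are central.

In both cases $\bar G$ has a normal Hall $p'$-subgroup. Let $Q$ be a complement to $N$ in its preimage. It suffices to prove that $h\in Q$ centralizes $N$ whenever $\bar h$ is not missing. By what we have shown, $h$ occurs in a central element $y$ of $KQ$ with $\bar y$ symmetric. This $y$ is a linear combination of its spectral idempotents $f$, and each $\bar f$ is symmetric. The semisimple part $e$ of $ff^\circ$ is central in $KG$ and maps to $\bar f$. So $e-f$ is both semisimple and nilpotent, and $f=e$. Therefore $y$ is central in $KG$. All conjugates of $h$ then lie in $Q$, and $(h,n)\in Q\cap N=1$ for $n\in N$. ∎

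**Lemma 3.** *The 'only if' part of Theorem 2 holds for finite $G$.*

*Proof.* Skew elements lift from $KG/J(KG)$. A pair of factors interchanged by $\circ$ contributes a Lie algebra $\mathfrak{gl}_n$, and a preserved factor contributes $\mathfrak{so}_n$ or $\mathfrak{sp}_n$. Only $\mathfrak{gl}_1$, $\mathfrak{so}_1$ and $\mathfrak{so}_2$ are nilpotent, and $\mathfrak{so}_2$ is spanned by a nonscalar semisimple matrix. In particular, all simple modules have dimension at most $2$.

Suppose a $p$-element acts nontrivially on a simple module $W$. It fixes a unique line $Kv$, and it has a single Jordan block on the symmetric square $S^2W$. The only proper nonzero subspaces which it preserves there are $Kv^2$ and $vW$. Some conjugate fixes a different line of $W$, so $S^2W$ is simple of dimension $3$, a contradiction. Hence $G$ has a normal Sylow $p$-subgroup $P$. The complements to $P$ are odd in number, so one of them, $Q$, is invariant.

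Put $T=KQ^-$. As $KQ\cong KG/J(KG)$, the elements of $T$ are semisimple. Their adjoint action on $KG^-$ is also nilpotent, so *$T$ centralizes $KG^-$*. Equivalently,
$$tx-xt=tx^\circ-x^\circ t\qquad(t\in T,\ x\in G).\tag{2}$$
If $T=0$, then (ii) holds, so assume $T\ne0$. Observe that *if $T$ is central in $KQ$, then $Q$ is abelian and is generated by the support of $T$*. Indeed, no $\mathfrak{so}_2$ occurs, so $Q$ is abelian, and the elements outside that support form a proper subgroup.

Let $n\in P$ have $m\ge2$ conjugates $n_1,\dots,n_m$ under $Q$, and put $D=QnQ$. Then $T$ cannot centralize $\langle Q,n\rangle$. If it did, each $h$ in its support would satisfy $h^n\in Q$ and so commute with $n$, and these $h$ would generate $Q$. Now (2) shows that $D^*=D$, for otherwise its two sides have disjoint supports for all $x\in D$.

Call the cosets $n_jQ$ the columns of $D$, and the cosets $Qn_i^*$ its rows. Row $i$ meets column $j$ in a nonempty set $D_{ij}$, and $D_{ij}^*=D_{ji}$. Take $x\in D_{ij}$ with $i\ne j$. The four terms of (2) are supported in row $i$, column $j$, row $j$ and column $i$, respectively. So left multiplication by an element $h$ of the support of $T$ sends column $j$ to column $i$ or column $j$.

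Suppose $m\ge3$. Varying $i$, we find that $h$ fixes every column. Thus it centralizes every $n_j$, and right multiplication by $h$ fixes every row. The two sides of (2) are now supported in $D_{ij}$ and $D_{ji}$, so both vanish. Hence $T$ centralizes all $D_{ij}$ with $i\ne j$. These sets generate $\langle Q,n\rangle$, because for any $k\in Q$ we can choose $x$ so that both $x$ and $kx$ lie in their union. This contradiction proves that *every nontrivial $Q$-orbit on $P$ has two elements and is preserved by $*$*.

Suppose first that $Q$ centralizes $P$. If $Q$ is abelian, then (i) holds. If not, then $KP^-=0$: a nonzero $\nu\in KP^-$ would give $\nu KQ^+\subseteq KG^-$, making $T$ central in $KQ$. So $*$ is trivial on $P$, the group $P$ is abelian, and $KG^-=KP\cdot T$ is commutative.

Suppose then that $Q$ does not centralize $P$. All nontrivial orbits have the same stabilizer. Otherwise there are orbits $\{u,u'\}$ and $\{w,w'\}$ such that $uw'$ and $u'w$ are both $Q$-conjugate to $uw$, and hence equal. An element of $Q$ fixing $u$ and moving $w$ would then both fix and invert $u^{-1}u'=w'w^{-1}\ne1$, which has odd order. So $A=C_Q(P)$ is an invariant subgroup of index $2$ in $Q$. Choose $b\in Q\setminus A$, and write $T=T_0\oplus T_1$ with $T_0\subseteq KA$ and $T_1\subseteq KAb$.

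For $n\in P\setminus C_P(b)$, put $\nu=n-n^b$. This element commutes with $KA$, anticommutes with $KAb$, and annihilates no nonzero element of $KQ$. If $n^*=n^b$, then $\nu$ is skew and so commutes with $T_1$. This forces $T_1=0$.

If $n^*=n$, take $t\in T_0$ and a symmetric $y\in KAb$. Both $\nu t$ and $\nu y$ are skew. From $[T_1,\nu t]=0=[T_1,t]$ we get $tT_1=0$. From $[t,\nu y]=0$ we get $ty=yt\in T_1$. Hence $t^2KAb=0$, and $t=0$ by semisimplicity. In this case, then, $T_0=0$.

Since $T\ne0$, the same alternative holds for every such $n$. Accordingly, one of the anti-automorphisms $n\mapsto(n^*)^b$ and $n\mapsto n^*$ of $P$ fixes all elements outside $C_P(b)$. Call it $\phi$. For $c\in C_P(b)$ and $n\notin C_P(b)$, the equation $cn=\phi(cn)$ gives $\phi(c)=c^n$. The same holds with $n^2$ in place of $n$, so $\phi(c)=c$. Thus $\phi$ is the identity.

Under the first alternative, every element of $G$ outside $PA$ is symmetric. Then $KG^-$ lies in $K[PA]$, which is commutative by (1). Under the second, every element of $PA$ is symmetric. The product of two skew elements $x,y$ then lies in $K[PA]$, so $xy=(xy)^\circ=yx$. In either case (iii) holds. ∎

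&nbsp;

Now let $G$ be arbitrary, with $KG^\epsilon$ Lie nilpotent. Amitsur [1] proved that an algebra with involution satisfying a nontrivial identity in the $x_i$ and $x_i^\circ$ satisfies an ordinary polynomial identity. Passman [20, Chapter 5] proved that if $KG$ satisfies a polynomial identity, then the FC-centre $\Delta$ of $G$ has finite index and $\Delta'$ is finite. Both results apply here.

The maps $a\mapsto gag^{-1}$ and $a\mapsto ga^*g^{-1}$, with $g\in G$, form a group of permutations of $\Delta$. For two such maps write $\phi\sim\psi$ if the homomorphism
$$\delta_{\phi\psi}\colon\Delta\to\Delta/\Delta',\qquad a\mapsto\phi(a)^{-1}\psi(a)\Delta'$$
has finite image. This relation is a congruence, and conjugation by $g$ is equivalent to the identity exactly when $g\in\Delta$. The classes therefore form a finite group $\Gamma$, generated by a copy of $G/\Delta$ and the class $\theta$ of $*$.

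**Lemma 4.** *Given a finite set $\Phi$ of these maps and a finite set $Y\subseteq\Delta$, there is an $a\in\Delta\cap\ker\sigma$ such that, for all $\phi,\psi\in\Phi$, the element $\phi(a)$ centralizes $Y$, and*
$$\phi(a)=\psi(a)\ \text{ if }\phi\sim\psi,\qquad \phi(a)^{-1}\psi(a)\notin Y\ \text{ if }\phi\not\sim\psi.$$

*Proof.* The $a\in\Delta\cap\ker\sigma$ for which every $\phi(a)$ centralizes $Y$ form a subgroup $C$ of finite index. By B. H. Neumann [18], no group is a finite union of cosets of subgroups of infinite index. Centralizers in $\Delta$ have finite index, so we can successively choose commuting elements $u_1,u_2,\dots$ of $C$ such that $\delta_{\phi\psi}(u_i^{-1}u_j)$ lies outside the image of $Y$ whenever $i<j$ and $\phi\not\sim\psi$.

If $\phi\sim\psi$, then $\psi(u_i)\phi(u_i)^{-1}$ takes only finitely many values. Choose $i<j$ giving the same value for every such pair. Since $u_i$ and $u_j$ commute, $\phi(u_i^{-1}u_j)=\phi(u_i)^{-1}\phi(u_j)$ for all $\phi\in\Phi$. So $a=u_i^{-1}u_j$ has the required properties. ∎

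This lemma lets us enlarge $G$ so that $\Gamma$ acts on a finite group of order prime to $p$. Fix an odd prime $q\ne p$, and let $V$ be the regular $\Gamma$-module over $\mathbb Z/q\mathbb Z$, written multiplicatively. Form $\tilde G=V\rtimes G$, with $G$ acting through $G/\Delta$, and let $v^*$ be the image of $v\in V$ under $\theta$. The rules $(vg)^*=g^*v^*$ and $\sigma(vg)=\sigma(g)$ extend our involution to $K\tilde G$.

**Lemma 5.** *The subspace of $K\tilde G$ spanned by $KG^\epsilon$ and the elements $x+\epsilon x^\circ$, $x\in\tilde G$, is Lie nilpotent.*

*Proof.* Suppose commutators of length $n$ vanish on $KG^\epsilon$. Consider one in which $r$ of the entries are $v_ig_i+\epsilon(v_ig_i)^\circ$, with $v_i\in V$ and $g_i\in G$, and the others lie in $KG^\epsilon$. Expand it and move the $v_i$ to the left. Each term takes the form $\lambda\,\phi_1(v_1)\cdots\phi_r(v_r)\,w$, where $\lambda\in K$, $w\in G$ and the maps $\phi_i$ do not depend on the $v_i$. Collecting terms by the classes of the $\phi_i$, we obtain
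$$\sum_{\gamma\in\Gamma^r}\gamma_1(v_1)\cdots\gamma_r(v_r)\,c_\gamma,\qquad c_\gamma\in KG.\tag{3}$$
We show that every $c_\gamma$ is zero.

Let $\Phi$ consist of the maps which occur. Choose $a_1,\dots,a_r$ in turn by Lemma 4. When choosing $a_i$, let $Y$ contain all $\phi(a_j)$ with $\phi\in\Phi$ and $j<i$. Let it also contain every quotient $yy'^{-1}$ lying in $\Delta$, where $y$ and $y'$ have the form $\phi_1(a_1)\cdots\phi_{i-1}(a_{i-1})w$ for terms of the expansion.

Images of different $a_i$ commute, and equivalent maps in $\Phi$ agree on each $a_i$. So the expansion (3) remains valid with $a_i$ in place of $v_i$, and its value is now $0$. The summands belonging to distinct $\gamma$ and $\gamma'$ have disjoint supports. For if $i$ is the last place at which $\gamma$ and $\gamma'$ differ, a common element would give $\gamma_i(a_i)^{-1}\gamma_i'(a_i)=yy'^{-1}$, which we excluded. Hence each summand vanishes. ∎

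We also need a passage to finite groups. Given a finite set $X\subseteq G$, choose a finitely generated invariant subgroup $G_1\supseteq X$ with $G_1\Delta=G$. The finitely generated FC-group $G_1\cap\Delta$ is centre-by-finite, so $G_1$ is residually finite. Hence $G_1$ has an invariant normal subgroup $B\le\Delta\cap\ker\sigma$ of finite index such that $X$ embeds in $G_1/B$. Put
$$E=G_1/B,\qquad \tilde E=V\rtimes E.$$
By enlarging $X$ we can make any given finite normal subgroup of $G$ embed in $E$. We can also make $G_1$ and $G_1\cap\Delta$ induce on it the same automorphisms as $G$ and $\Delta$, respectively.

If $G=\Delta$ and $\theta=1$, then $G'$ and the elements $g^{-1}g^*$ generate a finite invariant normal subgroup. In that situation we denote it by $F$.

Suppose that $p\ne2$ and that $KG^-$ is Lie nilpotent but not commutative. For large $X$ the same is true of $K\tilde E^-$, by Lemma 5. By Lemma 3, $\tilde E$ satisfies (i) or (ii) of Theorem 2, and in both cases $\tilde E'$ is a $p$-group. So $G$ centralizes $V$, which means that $G=\Delta$. Thus $G'$ is finite. It embeds in $E'$ for large $X$, so it is a $p$-group.

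If $G$ is nilpotent, we have (i). If not, then $G$ does not act on $G'$ as a $p$-group, so $\tilde E$ is not nilpotent for large $X$ and must satisfy (ii). Then $\sigma$ is trivial and $*$ fixes $V$ elementwise, so $\theta=1$. For large $X$ the group $F$ embeds in $O_p(\tilde E)$, and $G$ satisfies (ii). This proves the 'only if' part of Theorem 2.

Suppose next that $KG^+$ is Lie nilpotent, in any characteristic. For $w\in KG$ and symmetric $x_i$, the element $u=[w,x_1,\dots,x_k]$ satisfies
$$u+(-1)^ku^\circ=[w+w^\circ,x_1,\dots,x_k].$$
So $u$ is symmetric for a fixed large odd $k$. It follows that *all sufficiently long commutators $[w,x_1,\dots,x_l]$ vanish*.

Let $b\notin\Delta$, put $\beta(a)=bab^{-1}$, and assume $\beta\not\sim *$. Take $a$ from Lemma 4 with $\Phi=\{1,*,\beta,\beta*\}$. Put $t=a$ if $\theta=1$, and $t=a+a^*$ otherwise; in both cases $t\in KG^+$. In $K[G/\Delta']$, for nonzero $x\in K[\Delta/\Delta']$, we have
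$$[t,xb]=(t-btb^{-1})\,xb.$$
Apart from $a$, the terms of $t-btb^{-1}$ are of the form $\pm\phi(a)$ with $\phi\not\sim1$. For a suitable $Y$, the supports of these $\phi(a)x$ avoid that of $ax$, so the commutator is nonzero. Repeating this step gives nonzero commutators of every length, a contradiction. Therefore *every element outside $\Delta$ maps to $\theta$ in $\Gamma$*. In particular $\Gamma=\langle\theta\rangle$ and $|G:\Delta|\le2$.

Consequently the norm of $vg\in\tilde G$ is $vv^*\cdot gg^\circ$, and $vv^*$ is central. Lemma 5 now shows that $M(\tilde G)$ is Lie nilpotent, so Lemma 2 applies to $E$ and to $\tilde E$. There are three cases.

First let $G=\Delta$ and $\theta\ne1$, so that $\tilde G=V\times G$. Choose $v\in V$ and a character $\chi\colon V\to K^\times$ with $\chi(v)\ne\chi(v^*)$. The resulting homomorphism $K\tilde G\to KG$ sends the traces of $g$ and $vg$ to $g+g^\circ$ and $\chi(v)g+\chi(v^*)g^\circ$. It therefore maps $M(\tilde G)$ onto $KG$. So $KG$ is Lie nilpotent, and (i) of Theorem 1 holds.

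Secondly let $G=\Delta$ and $\theta=1$, and put $N=O_p(F)$. For $X\supseteq F$ we have $O_p(E)\cap F=N$. An element $g$, its image $g^*$ and their conjugates are all congruent modulo $F$. So two of them which lie in $G_1$ agree in $E/O_p(E)$ exactly when they agree in $\bar G$. Since $X$ is arbitrary, both conclusions of Lemma 2 hold for $G$ and $N$.

If all elements of $\bar G$ outside a subgroup $\bar A$ of index $2$ are skew, then $\bar A$ is abelian by (1) and has no missing elements. Its preimage $A$ is then nilpotent, and (iii) holds. Otherwise the nonmissing elements, which include all of $\ker\sigma$, generate $\bar G$. So $G$ acts on $N$ as a $p$-group, and Lemma 1 gives (i) or (ii). For $p=2$ we obtain (i), on replacing $N$ by $G'$.

Finally let $|G:\Delta|=2$. Take $b\notin\Delta$ and put $c=b^{-1}b^*\in\Delta$. For $a\in\Delta$,
$$(ab)^{-1}(ab)^*=(a^b)^{-1}c\,a^*,$$
so there are only finitely many elements $g^{-1}g^*$ with $g\notin\Delta$. From $b=c^*bc$ we get $(c^*)^b=c^{-1}$. The map $a\mapsto(a^*)^b$ is equivalent to the identity, so $c$ has finite order. As $b$ was arbitrary, all these elements have finite order, and by Dietzmann's lemma their normal closure $N$ is finite. It is invariant, because $*$ permutes them.

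The group $V$ embeds in $\tilde E/O_p(\tilde E)$, so the image there of any $g\in G_1\setminus\Delta$ has at least $q\ge3$ conjugates. Its trace is central by Lemma 2, and must therefore be zero. Thus $\sigma(g)=-1$ in $K$, and $g^{-1}g^*$ maps into $O_p(\tilde E)$. Taking $X$ large, we conclude that $N$ is a $p$-group and that $\bar g^\circ=-\bar g$ outside $\Delta$. As $\sigma$ is trivial on $\Delta$, Lemma 2 also shows that $\Delta$ acts on $N$ as a $p$-group. By (1), $\Delta/N$ is abelian, so $\Delta$ is nilpotent and (iii) holds. The 'only if' part of Theorem 1 is established.

&nbsp;

We turn to the converses. In Theorem 2, case (i) follows from [19] and case (iii) is trivial. In case (ii), with $N$ the subgroup in question, $KG^-$ lies in the kernel $\omega$ of $KG\to K\bar G$, which is a nilpotent ideal.

In each case of Theorem 1 the traces in $K\bar G$ are central; for (iii) this follows from (1). If $p\ne2$, all symmetric elements of $K\bar G$ are traces. If $p=2$, let $w,x\in K\bar G$ with $x$ symmetric. Then $[w,x]+[w,x]^\circ=[w+w^\circ,x]=0$, so $[w,x]$ is symmetric. Also, the commutator of two symmetric elements is then a trace. Thus in every characteristic
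$$[KG,KG^+,KG^+,KG^+]\subseteq\omega.\tag{4}$$

Put $H=A$ in case (iii) with $p\ne2$, and $H=G$ otherwise. Then $H$ is normal, it acts on $N$ as a $p$-group, and $KG^+\subseteq KH+\omega$. The left and right translations of $N$, together with the conjugations by $H$, generate a finite $p$-group $\Pi$ of permutations of $N$. Let $J_0=KN$, and let $J_{i+1}$ be spanned by the $\pi y-y$ with $\pi\in\Pi$ and $y\in J_i$. These are ideals of $KN$ stable under conjugation by $G$, and they reach $0$. So the $I_i=J_iKG$ form a finite chain of ideals from $KG$ to $0$.

Each $y\in J_i$ commutes with $KH$ modulo $I_{i+1}$, and $y\omega+\omega y\subseteq I_{i+1}$. Hence
$$[yw,x]\equiv y[w,x]\pmod{I_{i+1}}\qquad(w\in KG,\ x\in KG^+).\tag{5}$$
By (4) and (5), three commutations with symmetric elements carry $I_i$ into $I_{i+1}$. So $KG^+$ is Lie nilpotent, and Theorems 1 and 2 are proved.

&nbsp;

It remains to deduce Theorem 3. Let $U$ be the group generated by the symmetric units. Under the stated conditions, the image of $KG^+$ in $K\bar G$ is central. Only case (iii) with $p=2$ needs comment: there the proviso puts this image inside $K\bar A^+$, which is central by (1). By (5), conjugation by $U$ is then trivial on each $I_i/I_{i+1}$. So $U$ induces a nilpotent group of automorphisms of $KG$. The kernel of this action is central, and $U$ is nilpotent.

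Conversely, let $U$ be nilpotent of class less than $n$. Symmetric elements $x_1,\dots,x_n$ lie in a finite-dimensional subalgebra, so the $1+\lambda x_i$ are symmetric units for all but finitely many $\lambda\in K$. Their left-normed group commutator is a rational function of $\lambda$ with expansion $1+\lambda^n[x_1,\dots,x_n]+\cdots$. Since $K$ is infinite, this function is identically $1$. Thus $KG^+$ is Lie nilpotent and Theorem 1 applies.

Suppose that $p=2$, that (iii) holds, and that $b^*=b$ for some $b\notin A$. We show that (i) holds as well. For $a_1,\dots,a_n\in A\cap U$, the coefficient of $\lambda$ in $(1+\lambda b,a_1,\dots,a_n)$ vanishes. In $K\bar G$ this says that
$$\prod_{i=1}^n\bigl((\bar b,\bar a_i)-1\bigr)=0.\tag{6}$$
The map $\bar a\mapsto(\bar b,\bar a)$ is a homomorphism from $\bar A$ onto $\bar G'$. For $a\in A$, the element $b^{-1}(a^*ba)$ of $A\cap U$ maps to $\bar a^2$. Using it for every $a_i$ in (6), we find that $\bar G'$ is a $2$-group.

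If $\bar G'$ were infinite, we would have $A=\Delta$, and the map $a\mapsto a^b$ would be equivalent to $*$ but not to the identity. Lemma 4 would then supply $a_1,\dots,a_n$ with $a_i^*=a_i^b$ and with $(b,a_i)$ outside the finite subgroup generated by $N$ and the earlier $(b,a_j)$. Each $a_ib$ would be symmetric, so $a_i\in U$, and the product in (6) would be nonzero. Hence $G'$ is a finite $2$-group. The nilpotent group $A$ acts on it as a $2$-group, and so does $G$. Therefore $G$ is nilpotent and (i) holds with $G'$ in place of $N$, which proves Theorem 3.
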